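\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\window}{\textsc{SlidingWindow}}

\begin{document}
\title{The Optimal Competitive Ratio of Truthful Matching\\
with Online Items and Offline Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Truthful Matching with Online Items}
\institute{}
\maketitle

\begin{abstract}
We consider welfare maximization in bipartite matching when $m$ items arrive
online and $n$ buyers, present throughout, can strategize over future rounds.
Let $\nu=\min(m,n)$. Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser placed
the optimal competitive ratio between $\Omega(\log\nu/\log\log\nu)$ and
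$O(\log n)$ for ex-post truthful mechanisms, and between $2$ and $O(\log n)$ for
ex-ante truthful ones. We determine both ratios up to an additive constant. They
are $\frac{\ln\nu}{\ln\ln\nu}\pm O(1)$ and
$\frac{\ln\nu}{\ln\ln\nu+1-\ln2}\pm O(1)$, respectively. The upper bounds need
only an upper bound on $\nu$, and we characterize the guarantees that remain
possible when $m$ is unknown. For identical items with unknown supply we show
that the optimal ratio is $(1+o(1))\ln n/\ln\ln n$, which settles a question of
Babaioff, Blumrosen and Roth.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is known in advance. The
vertices of the other side appear one at a time, and each must be matched on
arrival or lost. Karp, Vazirani and Vazirani~\cite{KVV} showed that the optimal
competitive ratio is $e/(e-1)$, and Aggarwal et al.~\cite{AGKM} extended this to
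graphs with weights on the offline side.

In markets such as online advertising, the offline vertices are buyers and their
weights are private values. A buyer who is present for the whole process may pass
on one item in order to get a later one at a lower price. Feldman, Fusco,
Leonardi, Mauras and Reiffenh\"auser~\cite{FFLMR} studied what it costs to remove
this incentive. The ratio $e/(e-1)$ survives if buyers are myopic. It also
survives if the edges are public and the mechanism is \emph{tardy}, meaning that
it may set payments at the end. The remaining settings, all with non-myopic
buyers, are much harder. We call them the \emph{hard settings}:
\begin{center}
prompt payments with public edges;\quad prompt payments with private edges;\quad
tardy payments with private edges.
\end{center}

Two gaps remain in~\cite{FFLMR}. For mechanisms that are truthful for every
outcome of their coins (\emph{ex-post}), the bounds are
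$\Omega(\log\nu/\log\log\nu)$ and $O(\log n)$. Here $n$ is the number of buyers,
$m$ is the number of items, and $\nu=\min(m,n)$. For mechanisms that are truthful
in expectation (\emph{ex-ante}), the lower bound is only $2$, for private edges,
and it is posed as an open problem how much of the ex-post hardness persists. We
know of no later improvement to these bounds. This paper closes both gaps.

\subsection{Our Results and Techniques}

Our main theorem is the following. Table~\ref{tab} compares it with earlier work.

\begin{theorem}\label{thm:main}
Suppose that $n$ and $m$ are known to the mechanism, and let $\nu\ge3$. In each
hard setting, the optimal competitive ratio is within an absolute additive
constant of
\[
\frac{\ln\nu}{\ln\ln\nu}\quad\text{for ex-post truthfulness,}\qquad
\frac{\ln\nu}{\ln\ln\nu+1-\ln2}\quad\text{for ex-ante truthfulness.}
\]
If $m$ is arbitrary and unknown, the same holds with $n$ in place of $\nu$.
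\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llll}
\toprule
 & earlier lower bound & earlier upper bound & optimal ratio\\
\midrule
ex-post & $\Omega(\log\nu/\log\log\nu)$ \cite{FFLMR} & $O(\log n)$ \cite{FFLMR}
 & $\frac{\ln\nu}{\ln\ln\nu}\pm O(1)$ (Thms.~\ref{thm:postlb}, \ref{thm:postub})\\
ex-ante & $2$ (private edges) \cite{FFLMR} & $O(\log n)$ \cite{FFLMR}
 & $\frac{\ln\nu}{\ln\ln\nu+1-\ln2}\pm O(1)$ (Thms.~\ref{thm:antelb}, \ref{thm:anteub})\\
identical items & $\Omega(\log\log n)$ (ex-post) \cite{BBR} & $O(\log n)$ \cite{BBR}
 & $(1+o(1))\frac{\ln n}{\ln\ln n}$ (Thm.~\ref{thm:identical})\\
\bottomrule
\end{tabular}
\medskip
\caption{Randomized mechanisms for non-myopic buyers. In the last row the supply
is unknown and payments are prompt.}\label{tab}
\end{table}

\paragraph{Public graph edges.}
The lower bound of~\cite{FFLMR} rests on the \emph{critical item property}: in a
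deterministic truthful mechanism, a buyer's bid decides whether she wins but not
which item she wins. We prove a fractional version that needs only ex-ante
truthfulness. It follows from Myerson's payment identity and the fact that a
buyer's expected payment cannot fall when she desires one more, later, item. We
apply it to a continuous version of the hard instance of~\cite{FFLMR}.

\paragraph{Private graph edges.}
The mechanism of~\cite{FFLMR} learns a price scale from a random sample of buyers
and applies one random discount to everyone else. We also use a sample, but we
give every buyer an independent price, spread over a window of logarithmic width
$L\approx\ln\nu$. Each item goes to the willing buyer whose price is highest. If
a buyer of value $v$ has to beat a price $\theta$, then her expected utility is
about $(v/L)\ln(v/\theta)$ and the item earns at least $\theta$. For every
$\theta$, the sum is at least about $(v/L)\ln L$.

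\paragraph{Ex-post vs.\ ex-ante truthfulness.}
The two optimal ratios have the same leading term, but they differ by
$\Theta(\ln\nu/(\ln\ln\nu)^2)$. To attain the smaller one, we occasionally let a
buyer compete with her own bid and pay that bid. This would reward underbidding,
so we cancel the incentive in expectation by waiving some of the other payments.

\paragraph{Unknown supply.}
Without knowledge of $m$, a nondecreasing guarantee $O(\rho(\nu))$ is achievable
exactly when $\sum_q1/(q\,\rho(q)\ln\rho(q))$ converges
(Theorem~\ref{thm:unknown}). In particular, $O(\log\nu)$ is not achievable. Thus
the $O(\log n)$ bound proved in~\cite{FFLMR} can be read as $O(\log\nu)$, as in
the summary table of that paper, only if some information on $m$ is available.
The same argument gives a tight lower bound for identical items.

\subsection{Related Work}

The closest work is~\cite{FFLMR}. From it we take the model, the division of
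buyers into explorers and exploiters, the use of nondecreasing prices, and the
shape of the first hard instance, in which more valuable buyers lose interest
sooner.

Babaioff, Blumrosen and Roth~\cite{BBR} had earlier studied prompt mechanisms for
identical items with unknown supply. They proved a form of the critical item
property, an $O(\log n)$ upper bound and an $\Omega(\log\log n)$ lower bound,
which they raised to $\Omega(\log n/\log\log n)$ for online-envy-free mechanisms.
They left the general gap open and conjectured, in the arXiv version, that their
logarithmic mechanism is optimal. Theorem~\ref{thm:identical} refutes this
conjecture.

Prompt mechanisms were introduced by Cole, Dobzinski and Fleischer~\cite{CDF}.
Deng, Panigrahi and Zhang~\cite{DPZ} treat myopic buyers with combinatorial
valuations. Devanur, Sivan and Syrgkanis~\cite{DSS} show that no deterministic
truthful mechanism has a finite ratio when values may differ across items.

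Our welfare analysis follows the randomized primal-dual analysis of
\textsc{Ranking} by Devanur, Jain and Kleinberg~\cite{DJK}, and its
interpretation through prices by Eden, Feldman, Fiat and Segal~\cite{EFFS}.
Splitting the weight of a matched edge between its endpoints, and comparing with
a run from which one vertex is removed, both come from that line of work.

\section{Preliminaries}

There are $n$ buyers and a set $[m]=\{1,\dots,m\}$ of items. Item $j$ arrives at
time $j$. Buyer $i$ has a value $v_i>0$ for receiving any item of her desired set
$S_i$, and the pairs $(i,j)$ with $j\in S_i$ are the edges of the graph. A buyer
of value $0$ is identified with one whose desired set is empty.

A \emph{report} is a pair $(b,S)$ of a positive bid and a set of items. At time
$j$ the mechanism learns whether $j\in S$, and it learns $b$ the first time this
happens. With \emph{public} edges, buyer $i$ must report $S=S_i$. With
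\emph{private} edges she may report any set. At time $j$ the mechanism
irrevocably assigns item $j$ to at most one buyer, who must have declared
interest in $j$ and must not hold an item already. A \emph{prompt} mechanism
fixes her payment at that moment, and a \emph{tardy} one may wait until the end.

The utility of buyer $i$ is $v_i$ if she receives an item of $S_i$, and $0$
otherwise, minus her payment. As in~\cite{FFLMR}, payments are non-negative and a
truthful buyer never has negative utility. In particular, a buyer without an item
pays nothing. A mechanism is \emph{ex-post truthful} if, for all reports of the
others and every outcome of the coins, reporting $(v_i,S_i)$ maximizes the
utility of $i$. It is \emph{ex-ante truthful} if, for all reports of the others,
this report maximizes her expected utility. Mechanisms are assumed to be
measurable.

The welfare $\sw$ is the total value of the buyers who receive a desired item,
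and $\opt$ is the maximum weight of a matching. A mechanism is
$\alpha$-competitive if $\opt\le\alpha\,\E[\sw]$ on every instance under truthful
reports. A prompt mechanism that is truthful for private edges is admissible in
all three hard settings.

We use one external result, the payment identity of Myerson~\cite{Myerson}.
Suppose that a buyer who bids $z>0$ wins with probability $X(z)$ and pays $P(z)$
in expectation, where $0\le P(z)\le zX(z)$. If bidding her value always maximizes
her expected utility, then $X$ is nondecreasing and
\begin{equation}\label{eq:myerson}
zX(z)-P(z)=\int_0^zX(t)\,dt .
\end{equation}

\section{Non-myopic buyers with public graph edges}\label{sec:public}

This section proves the ex-post lower bound. The argument was designed for prompt
mechanisms with public edges, but only one step depends on the setting, so we
treat private edges at the same time.

\subsection{A fractional critical item property}

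Fix a buyer $i$ and the reports of all other buyers. Let $x_j(z)$ be the
probability that $i$ receives item $j$ when she reports $(z,[d])$ with $d\ge j$.
Since the mechanism is online, this does not depend on $d$.

\begin{lemma}\label{lem:critical}
For an ex-ante truthful mechanism in any hard setting, there are numbers
$y_1,\dots,y_m\ge0$ with $\sum_jy_j\le1$ such that
\begin{equation}\label{eq:critical}
\int_0^\infty w(z)\,x_j(z)\,dz\le y_j\int_0^\infty w(z)\,dz
\end{equation}
for every $j$ and every nonincreasing integrable $w\ge0$. If the mechanism is
ex-post truthful, the $y_j$ can be chosen so that~\eqref{eq:critical} holds for
every integrable $w\ge0$.
\end{lemma}

\begin{proof}
Let $X_d=x_1+\dots+x_d$, and let $P_d(z)$ be the expected payment for the report
$(z,[d])$, so that $X_0=P_0=0$. We claim that $P_d(z)\ge P_{d-1}(z)$. If the
mechanism is prompt, the two reports lead to the same payments before time $d$.
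From time $d$ on, the shorter report pays nothing and the longer one pays a
non-negative amount. If edges are private, a buyer of type $(z,[d-1])$ who
reports $(z,[d])$ gets utility $zX_{d-1}(z)-P_d(z)$. By truthfulness this is at
most $zX_{d-1}(z)-P_{d-1}(z)$. The claim follows in both cases.

Put $u_j(z)=\int_0^zx_j$. Subtracting~\eqref{eq:myerson} for $X_{j-1}$
from~\eqref{eq:myerson} for $X_j$ gives
\begin{equation}\label{eq:increment}
z\,x_j(z)-u_j(z)=P_j(z)-P_{j-1}(z)\ge0 .
\end{equation}
The function $u_j(z)/z$ is locally Lipschitz on $(0,\infty)$, and
by~\eqref{eq:increment} its derivative is non-negative almost everywhere. Hence
it is nondecreasing. Let $y_j$ be its limit as $z\to\infty$. Since $X_m\le1$, we
have $\sum_ju_j(z)/z\le1$, and so $\sum_jy_j\le1$. The inequality
$u_j(z)\le y_jz$ is~\eqref{eq:critical} for the indicator of $(0,z]$. Integrating
over level sets extends it to every nonincreasing $w$.

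Now suppose that the mechanism is deterministic, so that $x_j(z)\in\{0,1\}$. If
$y_j=0$, then $x_j=0$ almost everywhere. If $y_j>0$, then $u_j(z)>0$ for all
large $z$, so~\eqref{eq:increment} forces $x_j(z)=1$ for these $z$, and $y_j=1$.
In both cases $x_j\le y_j$ almost everywhere, which gives~\eqref{eq:critical} for
all $w\ge0$. For an ex-post truthful mechanism, apply this to each outcome of the
coins and take expectations. \qed
\end{proof}

In our hard instances the buyers have independent types. We write $\bar x_j$ and
$\bar y_j$ for the result of taking the expectation of $x_j$ and $y_j$ over the
types of the other buyers and then averaging over $i$. By linearity,
$\sum_j\bar y_j\le1$ and~\eqref{eq:critical} holds for $\bar x_j$ and $\bar y_j$.

\subsection{Randomized ex-post truthful mechanisms}

\begin{theorem}\label{thm:postlb}
In any hard setting, every ex-post truthful mechanism has competitive ratio at
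least $\frac{\ln\nu}{\ln\ln\nu}-O(1)$, even if it knows $n$ and $m$.
\end{theorem}

We may assume that $\nu$ is large. Put $\ell=\ln\nu$ and $h=\ln\ell$. We use
$\nu$ buyers and the first $\nu$ items, and leave all other vertices isolated.
Independently for each of these buyers, draw a value $z$ from the density
$1/(\nu z^2)$ on $[2/\nu,\ell^{-3}]$. This density has total mass at most $1/2$,
and with the remaining probability the buyer desires nothing. A buyer of value
$z$ desires the first $\tau(z)=\lfloor(1+1/\ell)/z\rfloor\le\nu$ items. For
$j\le\nu$ define
\[
\lambda_j=\frac{1+1/\ell}{\ell j},\qquad
w_j(z)=\frac{z-\lambda_j}{z^2}\ \text{ on }[\lambda_j,\ell\lambda_j],\qquad
w_j(z)=0\ \text{ elsewhere.}
\]

\begin{lemma}\label{lem:distrib}
For this distribution, $\E[\opt]\ge\ell-O(h)$, and every mechanism satisfies
\[
\E[\sw]\le(1+1/\ell)^2+\sum_{j\le\nu}\int_0^\infty w_j(z)\,\bar x_j(z)\,dz .
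\]
\end{lemma}

\begin{proof}
Rank the buyers by decreasing value, and give item $r$ to the buyer of rank $r$
if she desires it. Given that a buyer has value $z$, the number $R$ of buyers
above her is binomial, with mean and variance at most $1/z$. She is left out only
if $R+1>(1+1/\ell)/z$. Since $1/(\ell z)\ge\ell^2\ge2$, this requires
$R>1/z+1/(2\ell z)$. By Chebyshev's inequality, that has probability at most
$4\ell^2z\le4/\ell$. Therefore
\[
\E[\opt]\ge\Bigl(1-\frac4\ell\Bigr)\int_{2/\nu}^{\ell^{-3}}\frac{dz}{z}
=\ell-O(h).
\]
The welfare from item $j$ is at most
$\lambda_j+\sum_i\max(v_i-\lambda_j,0)\,\ind{i\text{ gets }j}$. A buyer of value
$z$ desires $j$ only if $z\le\ell\lambda_j$. Hence the expectation of this
quantity is at most $\lambda_j+\int w_j\bar x_j$. Finally,
$\sum_{j\le\nu}1/j\le1+\ell$ gives $\sum_j\lambda_j\le(1+1/\ell)^2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:postlb}]
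We have $\int w_j=h-1+1/\ell$ for every $j$. Lemmas~\ref{lem:critical}
and~\ref{lem:distrib} give $\E[\sw]\le h+O(1/\ell)$. The competitive ratio is
therefore at least $(\ell-O(h))/(h+O(1/\ell))=\ell/h-O(1)$. \qed
\end{proof}

\section{Non-myopic buyers with private graph edges}\label{sec:private}

We now match the lower bound. The mechanism receives a number $N$, intended as an
upper bound on $\nu$; the choice $N=n$ is always available.

\begin{theorem}\label{thm:postub}
For every $N\ge3$ there is a prompt mechanism that is ex-post truthful for
private edges on all instances, and that is
$\bigl(\frac{\ln N}{\ln\ln N}+O(1)\bigr)$-competitive whenever $\nu\le N$.
\end{theorem}

\subsection{The mechanism}

The mechanism has a parameter $\kappa\in\{0,1\}$. Theorem~\ref{thm:postub} uses
$\kappa=0$, and Section~\ref{sec:ante} uses $\kappa=1$. In this section let
\[
\ell=\ln N,\quad h=\ln\ell,\quad W=3h,\quad L=\ell+7h,\quad
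\Lambda=L+\kappa,\quad \delta=\frac{W+1}{\Lambda},\quad \beta=\frac1{1+\kappa},
\]
and put
\[
g=\ln(\beta\Lambda)+\kappa=\ln\Lambda+\kappa(1-\ln2).
\]
As $g=h+O(1)$, we may assume, by raising $N$ to an absolute constant if
necessary, that
\begin{equation}\label{eq:large}
2\delta<1,\qquad W-1\ge2g,\qquad \beta\Lambda\ge2g .
\end{equation}

\medskip\hrule\smallskip
\noindent\window$(N,\kappa)$
\smallskip\hrule\smallskip
\noindent\textbf{Initialization.} All of the following draws are independent.
Each buyer becomes an \emph{explorer} with probability $2\delta$, and an
\emph{exploiter} otherwise. Each buyer $i$ also gets a \emph{card}. With
probability $\kappa/\Lambda$ it is \emph{wild}. Otherwise it is a \emph{phase}
$\phi_i$, uniform in $[0,L)$.

\smallskip\noindent\textbf{When item $j$ arrives.}
\begin{enumerate}
\item Collect the declarations. Let the \emph{ceiling} $T_j$ be $e^W$ times the
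largest bid received so far from an explorer, or $0$ if there is none.
\item Give each exploiter $i$ a \emph{depth} $d_{i,j}$. For a phase, it is
$(\phi_i+\ln T_j)\bmod L$ if $T_j>0$, and $\phi_i$ if $T_j=0$. For a wild card
(once the bid $b_i$ is known), it is $\ln(T_j/b_i)$ if $b_i<T_j$, and $0$
otherwise. The \emph{score} of $i$ is $\sigma_{i,j}=T_je^{-d_{i,j}}$.
\item The \emph{candidates} are the unassigned exploiters $i$ who declare
interest in $j$ and have $d_{i,j}<L$ and $\sigma_{i,j}\le b_i$. Assign $j$ to the
candidate of smallest depth, if any, breaking ties by index.
\item If $\kappa=0$, charge the winner her score. For $\kappa=1$, see
Section~\ref{sec:ante}.
\end{enumerate}
\hrule\medskip

The score of a wild card is $\min(b_i,T_j)$. When $T_j>0$, the score of a phase
$\phi$ is the unique point of the grid $\{e^{kL-\phi}:k\in\mathbb Z\}$ in the
window $(T_je^{-L},T_j]$. Since the ceiling never falls, \emph{scores are
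nondecreasing in time}. Ceilings do not depend on cards, so for a given ceiling
the phases contribute density $1/\Lambda$ on $[0,L)$ to the distribution of a
buyer's depth.

Fix an exploiter $i$, the reports of the others, and all coins except the card of
$i$. The \emph{reference run} is the run in which $i$ declares interest in
nothing. It has the same ceilings as the actual run. Let $D_j$ be the depth of
the winner of $j$ in the reference run, with $D_j=L$ if there is no winner.

\begin{lemma}\label{lem:reference}
(a) As long as $i$ is unassigned, the actual run and the reference run make the
same assignments. (b) If $D_j<L$, the actual run assigns $j$ to a buyer of depth
at most $D_j$.
\end{lemma}

\begin{proof}
Part (a) follows by induction on time, since a losing candidate does not affect
who wins. For (b), we show by induction that every buyer $i'\ne i$ who is
unassigned in the reference run is also unassigned in the actual run. If this
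holds before time $j$, then every candidate for $j$ in the reference run is a
candidate in the actual run, which gives (b) for item $j$. If one of these
candidates wins $j$ in the actual run, she also wins it in the reference run.
This preserves the hypothesis. \qed
\end{proof}

\begin{lemma}\label{lem:posted}
Suppose that $i$ holds a phase and is charged her score when she wins. Then
reporting $(v_i,S_i)$ maximizes her utility, and this utility is non-negative.
\end{lemma}

\begin{proof}
Call item $j$ \emph{offered} if $d_{i,j}<D_j$, or if $d_{i,j}=D_j$ and $i$ wins
the tie. Neither the offered items nor her scores depend on her report. By
Lemma~\ref{lem:reference}(a), the report $(b,S)$ gets her the first offered item
of $S$ whose score is at most $b$, if there is one. Scores are nondecreasing, so
the truthful report gets the cheapest offered item of $S_i$ when its score is at
most $v_i$, and gets nothing otherwise. No report does better. \qed
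\end{proof}

Explorers receive nothing and pay nothing, whatever they report. Hence
\window$(N,0)$ is prompt, individually rational and ex-post truthful.

\subsection{The welfare guarantee}

\begin{lemma}\label{lem:welfare}
Let $\kappa\in\{0,1\}$ and $\nu\le N$. Under truthful reports, the allocation of
\window$(N,\kappa)$ has competitive ratio at most
$\frac{\ell}{h+\kappa(1-\ln2)}+O(1)$.
\end{lemma}

With $\kappa=0$, this completes the proof of Theorem~\ref{thm:postub}. To prove
the lemma we split the welfare into shares. When buyer $i$ wins item $j$, put
$r_j=\beta\sigma_{i,j}$ and $q_i=v_i-\beta\sigma_{i,j}$. Unmatched vertices have
share $0$. All shares are non-negative, and they sum to $\sw$. Let $V$ be the
largest value of a non-isolated buyer.

\begin{lemma}\label{lem:edge}
For every edge $(i,j)$ with $v_i\ge V/(N\ell)$,
\[
\E[\,q_i+r_j\mid i\text{ is an exploiter}\,]\ge v_i\,g/\Lambda .
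\]
\end{lemma}

\begin{proof}
Write $v=v_i$, and condition throughout on $i$ being an exploiter. Let $d_0$ be
the depth that a wild card would give her at time $j$, so that
$T_je^{-d_0}=\min(v,T_j)$. From $T_j\le e^WV$ and $N\ell=e^{L-2W}$ we get
$d_0+W\le L$. Define the events
\[
H=\{d_0\le D_j<d_0+W\},\qquad A=\{T_j<v\}.
\]
Neither depends on the card of $i$.

\smallskip\noindent\emph{Step 1: averaging over the card of $i$.}
Fix all other coins, and let $Q$ be the expectation of $q_i+r_j$ over this card.
We claim that
\begin{equation}\label{eq:cases}
Q\ge\frac{vg}{\Lambda}\bigl(2-\ind{H}-\ind{H\cap A}\bigr).
\end{equation}
Suppose that at time $j$ the card gives $i$ a depth below $D_j$ and a score
$\sigma\le v$. By Lemma~\ref{lem:reference}(a) she is assigned at time $j$ or
earlier. Scores are nondecreasing, so $q_i\ge v-\beta\sigma$. A phase of depth
$d_0+t$ with $t\ge0$ has score at most $ve^{-t}$. Thus, if $D_j\ge d_0+u$ with
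$0\le u\le W$, the phases contribute at least
\begin{equation}\label{eq:phases}
\frac v\Lambda\int_0^u(1-\beta e^{-t})\,dt\ge\frac v\Lambda(u-\beta)
\end{equation}
to the expectation of $q_i$. There are four cases.
\begin{itemize}
\item If $D_j\ge d_0+W$, then~\eqref{eq:phases} and~\eqref{eq:large} give
$Q\ge v(W-1)/\Lambda\ge2vg/\Lambda$.
\item If $D_j<d_0$, then $d_0>0$, so $T_je^{-d_0}=v$. By
Lemma~\ref{lem:reference}(b), for every card of $i$ we have
$r_j\ge\beta v\ge2vg/\Lambda$.
\item If $H$ holds and $A$ does not, then $T_je^{-d_0}=v$ and $D_j=d_0+u<L$ for
some $u\in[0,W)$. Lemma~\ref{lem:reference}(b) gives $r_j\ge\beta ve^{-u}$. If
$u>0$, the wild card adds at least $\kappa v(1-\beta)/\Lambda$
to~\eqref{eq:phases}. As $-\beta+\kappa(1-\beta)=\kappa-1$, the expectation of
$q_i$ is at least $v(u+\kappa-1)/\Lambda$. This bound is trivially true for
$u=0$. The minimum of $u+\beta\Lambda e^{-u}$ over real $u$ is
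$\ln(\beta\Lambda)+1$, and so
\[
Q\ge\frac v\Lambda\bigl(u+\beta\Lambda e^{-u}+\kappa-1\bigr)\ge\frac{vg}\Lambda .
\]
\item If $H$ and $A$ both hold, we use $Q\ge0$.
\end{itemize}
This proves~\eqref{eq:cases}. It remains to show that
$\Pr[H\cap A]\le\Pr[\overline H]$, that is, that the surplus of the first two
cases pays for the last one.

\smallskip\noindent\emph{Step 2: averaging over the other coins.}
Consider the buyers other than $i$ who desire an item of $[j]$. Call such a buyer
\emph{large} if her value is at least $ve^{-W}$, and \emph{small} otherwise. Let
$s$ be the number of large buyers. The event $A$ says that no large buyer is an
explorer, so $\Pr[A]=(1-2\delta)^s$. List the small buyers by decreasing value,
and let $Z$ be the number of them that precede the first explorer in the list
(all of them, if there is none). Then $Z$ is independent of $A$, and
$\E[Z]\le\sum_{k\ge1}(1-2\delta)^k\le1/(2\delta)$. By Bernoulli's inequality,
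\[
\E\bigl[(1-\delta)^Z\bigr]\ge1-\delta\,\E[Z]\ge\tfrac12 .
\]

If $H$ holds, the winner of $j$ in the reference run is large or is one of these
$Z$ small buyers. Indeed, if $A$ fails, her value is at least her score, which
exceeds $T_je^{-d_0-W}=ve^{-W}$. If $A$ holds, then $d_0=0$ and her value exceeds
$T_je^{-W}$, so it exceeds the bid of every explorer seen so far. (For $T_j=0$
this is true because values are positive.)

Given the set of explorers, each exploiter among these $s+Z$ buyers has depth in
$[d_0,d_0+W)$ with probability at most $(W+\kappa)/\Lambda\le\delta$,
independently of the others. So $H$ fails with conditional probability at least
$(1-\delta)^{s+Z}$. With $p=(1-\delta)^s$ we obtain $\Pr[\overline H]\ge p/2$ and
$\Pr[\overline H\mid A]\ge p/2$. Since $\Pr[A]\le p^2$ and $p(2-p)\le1$,
\[
\Pr[H\cap A]\le p^2\Bigl(1-\frac p2\Bigr)\le\frac p2\le\Pr[\overline H].
\]
Taking expectations in~\eqref{eq:cases} finishes the proof. \qed
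\end{proof}

\begin{proof}[of Lemma~\ref{lem:welfare}]
An optimal matching has at most $N$ edges. Those with $v_i<V/(N\ell)$ have total
weight at most $V/\ell\le\opt/\ell$. Summing Lemma~\ref{lem:edge} over its other
edges gives
\[
\E[\sw]\ge(1-2\delta)\Bigl(1-\frac1\ell\Bigr)\frac g\Lambda\,\opt .
\]
Now $\delta=O(h/\ell)$, $\Lambda=\ell+O(h)$ and $g\ge h+\kappa(1-\ln2)$. The
ratio is therefore at most $(\ell+O(h))/(h+\kappa(1-\ln2))$, as claimed. \qed
\end{proof}

\section{Ex-ante truthfulness}\label{sec:ante}

Under ex-ante truthfulness, Lemma~\ref{lem:critical} applies only to
nonincreasing weights. We compute what this costs in the lower bound, and then
show that a mechanism can gain exactly that much.

\begin{theorem}\label{thm:antelb}
In any hard setting, every ex-ante truthful mechanism has competitive ratio at
least $\frac{\ln\nu}{\ln\ln\nu+1-\ln2}-O(1)$, even if it knows $n$ and $m$.
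\end{theorem}

\begin{proof}
We use the distribution and notation of Section~\ref{sec:public}. The function
$w_j$ attains its maximum $1/(4\lambda_j)$ at $2\lambda_j$ and is nonincreasing
afterwards. Let $\widehat w_j$ equal $1/(4\lambda_j)$ on $(0,2\lambda_j]$ and
equal $w_j$ elsewhere. Then $\widehat w_j\ge w_j$ is nonincreasing, and
\[
\int_0^\infty\widehat w_j
=\frac12+\int_{2\lambda_j}^{\ell\lambda_j}\frac{z-\lambda_j}{z^2}\,dz
=h-\ln2+\frac1\ell .
\]
Lemmas~\ref{lem:critical} and~\ref{lem:distrib} give
$\E[\sw]\le h+1-\ln2+O(1/\ell)$, while $\E[\opt]\ge\ell-O(h)$. \qed
\end{proof}

\begin{theorem}\label{thm:anteub}
For every $N\ge3$ there is a prompt mechanism that is ex-ante truthful for
private edges on all instances, and that is
$\bigl(\frac{\ln N}{\ln\ln N+1-\ln2}+O(1)\bigr)$-competitive whenever $\nu\le N$.
\end{theorem}

We use the allocation of \window$(N,1)$. For an exploiter $i$, let $j_1$ be the
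item that she would win with the wild card, all reports and all other coins being
unchanged. The payments are as follows.
\begin{quote}
A winner with the wild card pays her score. A winner with a phase pays nothing if
her score is at most $T_{j_1}$, and pays her score otherwise.
\end{quote}
Whenever a phase makes $i$ a candidate, the wild card would make her a candidate
of no greater depth. So by Lemma~\ref{lem:reference}(a), if a phase wins item $j$
then $j_1$ exists and $j_1\le j$. The payment can therefore be computed at time
$j$, and it lies between $0$ and the bid.

\begin{proof}[of Theorem~\ref{thm:anteub}]
The ratio is given by Lemma~\ref{lem:welfare}, so only truthfulness remains. Fix
an exploiter $i$ of type $(v,S)$, the reports of the others, and all coins except
her card. We show that the truthful report maximizes her expected utility $U$
over the card.

She can never win an item with $D_j=0$ on which she loses the tie, so we ignore
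such items. For the others put $\theta_j=T_je^{-D_j}\ge T_je^{-L}$. For a set $F$
of items let $\theta(F)=\min_{j\in F}\theta_j$, with $\theta(\emptyset)=\infty$.
By Lemma~\ref{lem:reference}(a), the following hold for a report $(b,S')$ and an
item $j\in S'$ that arrives while $i$ is unassigned:
\begin{itemize}
\item any card that wins $j$ has a score in $[\theta_j,b]$;
\item the wild card wins $j$ if $b>\theta_j$, and a phase wins $j$ if its score
is in $(\theta_j,b]$.
\end{itemize}
Let $u_\phi(b,S')$ be the utility she would have with phase $\phi$ if she were
always charged her score, and let $u^*_\phi=u_\phi(v,S)$. By
Lemma~\ref{lem:posted}, $u^*_\phi\ge\max(0,u_\phi(b,S'))$.

\smallskip\noindent\emph{Step 1: a formula for the utility.}
If the wild card wins nothing, then no card wins and $U(b,S')=0$. Otherwise it
wins $j_1$ and pays $c=\min(b,T_{j_1})\ge\theta_{j_1}$. Put $\theta'=\theta(S')$.
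We claim that
\begin{equation}\label{eq:utility}
\Lambda\,U(b,S')=\int_0^Lu_\phi(b,S')\,d\phi+v\,\ind{j_1\in S}-\theta' .
\end{equation}
It suffices to show that the waived payments integrate to $c-\theta'$ over
$\phi\in[0,L)$. If $T_{j_1}=0$, both quantities are $0$, so let $T_{j_1}>0$.
Items of $S'$ before $j_1$ have $\theta_j\ge b\ge\theta_{j_1}$. Hence
$\theta'=\theta_{j^*}$ for some $j^*\in S'$ with $j^*\ge j_1$. Parametrize the
phases by their score $z\in(T_{j_1}e^{-L},T_{j_1}]$ at time $j_1$. The measure
$d\phi$ becomes $dz/z$.

A phase with $z\in(\theta',c]$ wins nothing before $j_1$. Its score stays equal
to $z$ up to time $j^*$, because $T_{j^*}e^{-L}\le\theta'<z\le T_{j_1}$. So it
wins, at time $j^*$ at the latest, with score $z$. Conversely, suppose that a
phase wins with a score of at most $T_{j_1}$. It wins at time $j_1$ or later, and
its next grid point after $z$ exceeds $T_{j_1}$. So its winning score is $z$, and
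$z\in[\theta',c]$. The waived payments thus integrate to
$\int_{\theta'}^cz\,dz/z=c-\theta'$, which proves~\eqref{eq:utility}.

Under the truthful report, $\theta(S)\le v$ if the wild card wins an item, and
$\theta(S)\ge v$ if it does not. In both cases
\begin{equation}\label{eq:honest}
\Lambda\,U(v,S)=\int_0^Lu^*_\phi\,d\phi+\max\bigl(0,\,v-\theta(S)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: no deviation gains.}
If $j_1$ does not exist, then $U(b,S')=0\le U(v,S)$. If $j_1\notin S$,
then~\eqref{eq:utility} is at most~\eqref{eq:honest}. Suppose that $j_1\in S$,
and let $\theta''=\theta(S\cap S')$, so that
$\theta'\le\theta''\le\theta_{j_1}\le c$. By Step 1, a phase with
$z\in(\theta',\theta'')$ wins, with score $z$, an item $j\in S'$ that has
$\theta_j\le z<\theta''$. This item is not in $S$, so
$u_\phi(b,S')=-z\le u^*_\phi-z$. Integrating over all phases gives
\[
\int_0^Lu_\phi(b,S')\,d\phi\le\int_0^Lu^*_\phi\,d\phi-(\theta''-\theta').
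\]
By~\eqref{eq:utility}, $\Lambda\,U(b,S')\le\int_0^Lu^*_\phi\,d\phi+v-\theta''$.
Since $\theta''\ge\theta(S)$, this is at most~\eqref{eq:honest}. \qed
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:postlb}--\ref{thm:anteub}.
Take $N=\nu$ when $m$ is known. When $m$ is unknown, take $N=n$, and use $m=n$ in
the lower bounds.

\paragraph{Remark.}
A buyer might also adapt her declarations to the assignments she has observed. By
Lemma~\ref{lem:reference}(a), until she wins these are the assignments of the
reference run. Once the other coins are fixed, such a strategy is therefore
equivalent to a single report, and our truthfulness proofs cover it. For
$\kappa=1$, her own card must be kept secret from her.

\section{Unknown supply}

We now consider mechanisms that are not told $m$. In the \emph{identical items}
problem of~\cite{BBR}, every buyer desires every item that arrives. Payments are
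prompt, and truthfulness is required for every supply $m$. The proofs for this
section are in the Appendix.

\begin{theorem}\label{thm:identical}
For $n$ buyers and identical items with unknown supply, the optimal competitive
ratio is $(1+o(1))\ln n/\ln\ln n$, under both ex-post and ex-ante truthfulness.
\end{theorem}

For general graphs, we determine which guarantees in terms of $\nu$ can hold for
all supplies at once.

\begin{theorem}\label{thm:unknown}
Let $\rho:\{1,2,\dots\}\to[2,\infty)$ be nondecreasing. Fix a hard setting and
one of the two notions of truthfulness. There are truthful mechanisms that know
$n$ but not $m$, and are $O(\rho(\nu))$-competitive uniformly in $n$ and $m$, if
and only if
\begin{equation}\label{eq:series}
\sum_{q\ge1}\frac1{q\,\rho(q)\ln\rho(q)}<\infty .
\end{equation}
\end{theorem}

For example, $O(\log\nu)$ is impossible, whereas
$O\bigl(\log\nu\,(\log\log\log\nu)^{1+\eta}\bigr)$ is achievable for every
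$\eta>0$.

\section{Conclusions}

The optimal competitive ratios for non-myopic buyers in the hard settings are now
known up to an additive constant. Nearly all of the loss is already caused by
ex-ante truthfulness. Requiring ex-post truthfulness costs more, but only in the
second-order term. For identical items we have determined the leading term only,
and we do not know whether the two notions separate there. The case of random
arrival order, raised in~\cite{FFLMR}, is not addressed by our arguments.

\appendix

\section{Proofs of Theorems~\ref{thm:identical} and~\ref{thm:unknown}}

Lemma~\ref{lem:critical} also holds for identical items. In its proof, let
$X_d(z)$ and $P_d(z)$ be the winning probability and the expected payment when
the supply is $d$. Promptness gives $P_d\ge P_{d-1}$, and the rest is unchanged.
Both lower bounds come from the next lemma.

\begin{lemma}\label{lem:levels}
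Let $K\ge2$, and let $m_1<\dots<m_k\le n$ be positive integers with
$m_{t+1}\ge Km_t$. Consider an ex-ante truthful mechanism for $n$ buyers that is
not told $m$, either for identical items or in a hard setting. If it is
$\rho_t$-competitive on the instances with $m_t$ items, for every $t$, then
\[
\Bigl(1-\frac1K\Bigr)^4\sum_{t=1}^k\frac1{\rho_t}
\le1+K^3\sum_{t=1}^{k-1}\frac{m_t}{m_{t+1}} .
\]
\end{lemma}

\begin{proof}
Put $a_t=K^{t+1}\ln K/m_t$, a nonincreasing sequence. Independently, each buyer
has \emph{level} $t$ with probability $m_t/(Kn)$. These probabilities sum to at
most $1$, and with the remaining probability her value is $0$. A buyer of level
$t$ draws her value from the density $1/(z\ln K)$ on $[a_t/K,a_t]$, and she
desires every item.

The expected total value of level $t$ is $K^t(1-1/K)$. Given that a buyer has
level $t$, Markov's inequality shows that, with probability at least $1-1/K$,
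fewer than $m_t$ other buyers do. In that case $m_t$ items suffice for the whole
level. So with supply $m_t$ we have $\E[\opt]\ge K^t(1-1/K)^2$.

Apply Lemma~\ref{lem:critical} with supply $m_k$. As the mechanism is not told
$m$, the functions $\bar x_j$ also describe its allocation for every smaller
supply. Let block $s$ consist of the items $j$ with $m_{s-1}<j\le m_s$, where
$m_0=0$. Let $Y_s$ be the sum of $\bar y_j$ over this block, so that
$\sum_sY_s\le1$. By~\eqref{eq:critical}, the expected welfare that level $t$
obtains from block $s$ is
\[
\frac{m_t}{K\ln K}\sum_{j\text{ in block }s}\int_{a_t/K}^{a_t}\bar x_j(z)\,dz
\le\frac{m_ta_t}{K\ln K}\,Y_s=K^tY_s .
\]
Levels $1,\dots,s$ together thus obtain at most $K^sY_s/(1-1/K)$ from block $s$.
Put $\gamma_s=m_s/m_{s+1}$ for $s<k$, and $\gamma_k=0$. For $s<k$, the levels
above $s$ obtain at most $m_sa_{s+1}\le K^{s+3}\gamma_s$ from block $s$, because
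it has at most $m_s$ items. The guarantee for supply $m_t$ now gives
\[
\frac{(1-1/K)^2}{\rho_t}
\le\sum_{s\le t}K^{s-t}\Bigl(\frac{Y_s}{1-1/K}+K^3\gamma_s\Bigr).
\]
Sum over $t$, use $\sum_{t\ge s}K^{s-t}\le1/(1-1/K)$, and multiply by
$(1-1/K)^2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:identical}]
The upper bound is Theorem~\ref{thm:postub} with $N=n$. For the lower bound, let
$n$ be large and take $K=\ln\ln n$, $R=\lceil K^3\ln n\rceil$ and $m_t=R^{t-1}$
for $t\le k=1+\lfloor\log_Rn\rfloor$. Then $k=(1-o(1))\ln n/\ln\ln n$. For an
$\alpha$-competitive mechanism, Lemma~\ref{lem:levels} gives
$(1-o(1))\,k/\alpha\le1+k/\ln n=1+o(1)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unknown}]
\emph{Necessity.} Multiplying $\rho$ by a constant $C\ge1$ does not
affect~\eqref{eq:series}, so suppose that ex-ante truthful mechanisms achieve
ratio $\rho(\nu)$. Let $m_1=1$ and $m_{t+1}=m_t\lceil256\rho(m_t)\rceil$. For any
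$k$, Lemma~\ref{lem:levels} with $K=2$ and $n=m_k$ gives
\[
\frac1{16}\sum_{t\le k}\frac1{\rho(m_t)}\le1+\frac1{32}\sum_{t\le k}\frac1{\rho(m_t)} .
\]
Hence $\sum_{t\ge1}1/\rho(m_t)\le32$. Since $\rho$ is nondecreasing,
\[
\sum_{m_t\le q<m_{t+1}}\frac1{q\,\rho(q)\ln\rho(q)}
\le\frac{1+\ln(m_{t+1}/m_t)}{\rho(m_t)\ln\rho(m_t)}
=O\Bigl(\frac1{\rho(m_t)}\Bigr).
\]
Summing over $t$ proves~\eqref{eq:series}.

\emph{Sufficiency.} Let $N_k=2^{2^k}$, and for $k\ge1$ let
$\pi_k=2^k/(k\,\rho(N_{k-1}))$. We first check that $\sum_k\pi_k<\infty$. Let
$k\ge2$. If $\rho(N_{k-1})\ge4^k$, then $\pi_k\le2^{-k}$. Otherwise
$\ln\rho(N_{k-1})\le k\ln4$. The sum of $1/q$ over $N_{k-2}<q\le N_{k-1}$ is
$\Omega(2^k)$, so in this case
\[
\pi_k=O\Bigl(\sum_{N_{k-2}<q\le N_{k-1}}\frac1{q\,\rho(q)\ln\rho(q)}\Bigr).
\]
Convergence follows from~\eqref{eq:series}.

Draw $k$ with probability proportional to $\pi_k$, and run the mechanism of
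Theorem~\ref{thm:postub} with $N=N_k$. This is prompt and ex-post truthful for
private edges. If $N_{k-1}<\nu\le N_k$, the $k$-th mechanism has ratio
$O(2^k/k)$, so the mixture has ratio
$O(2^k/(k\pi_k))=O(\rho(N_{k-1}))=O(\rho(\nu))$. If $\nu\le2$, the choice $k=1$
gives ratio $O(1)$. \qed
\end{proof}

\end{document}
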